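\documentclass[11pt]{article}
\usepackage{fullpage,amsthm,amsmath,amssymb,natbib,hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathrm{E}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{A short proof of equivariant minimaxity in the array normal model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The array normal model describes multiway data by a normal distribution whose covariance matrix is a Kronecker product. Gerard and Hoff showed that the generalized Bayes rule for a right invariant prior on a triangular product group is the uniformly minimum risk equivariant estimator (UMREE) of this covariance, that it is minimax, and that it dominates a unique maximum likelihood estimator (MLE) from which it differs. In this article we give a short proof that uses no general theory of invariant decision problems. One interchange of integrals yields both the propriety of the posterior and the optimality of the Bayes rule, and minimaxity follows from uniform priors on rectangles. The argument lowers the sample size required for propriety from more than the product of the array dimensions to the largest dimension. Under multiway Stein's loss we also show that the MLE is strictly dominated, and that an orthogonal average strictly improves on the UMREE.
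\end{abstract}

\section{Introduction}

Measurements that are cross-classified by $K$ factors form a $p_1\times\cdots\times p_K$ array. The number of entries $p=\prod_k p_k$ is usually too large for an unrestricted covariance matrix to be estimated well. The array normal model \citep{akdemir2011,hoff2011} instead assigns one covariance matrix to each factor and combines them in a Kronecker product.

When $K=1$, \citet{james1961} found the best estimator that is equivariant under lower triangular matrices. It is minimax and improves on the MLE, and \citet{takemura1984} improved it further by averaging over rotations. \citet{gerard2014} carried these results over to arrays. Their main result is that the generalized Bayes rule for a right Haar prior is the UMREE, is minimax, and dominates any unique MLE different from it. They obtain the first claim from the representation theorems of \citet{zidek1969} and \citet{eaton1989}, and the second from the solvability of the group together with results of \citet{kiefer1957} and \citet{bondar1981}. Propriety of the posterior for sample sizes $n>p$ is treated separately, through a change of parameterization, several Jacobians and the moments of a multivariate $t$ distribution.

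This article replaces these three arguments with two elementary ones. The first weights the sample space by a probability density evaluated at any one equivariant estimator, and then reverses the order of integration. This proves propriety and optimality together, without evaluating a posterior integral. The second writes the group in coordinates for which the prior is Lebesgue measure, and restricts the prior to a rectangle. Bayes' rule and Fatou's lemma then give minimaxity.

Both arguments have precedents. The identity between frequentist and posterior expectations that we derive is classical \citep{hora1966,eaton1999}, and weights that integrate to one along orbits are a standard device in the theory of invariant measures \citep{wijsman1990}. Approximation of a right Haar prior by proper priors was studied by \citet{stone1970}. The closest direct proofs of minimaxity are those of \citet{tsukuma2015} and \citet{maruyama2018} for $K=1$, which adapt the method of \citet{girshick1951}. From them we take the plan of rescaling the prior, recentering at the true parameter and applying Fatou's lemma. Maruyama and Strawderman let the off-diagonal coordinates spread at superexponential rates and compute the limit of the Bayes estimators under Stein's loss. We keep the off-diagonal coordinates in a fixed cube and never compute a Bayes estimator, so the proof is not tied to one loss. Our priors concentrate on covariances with widely separated eigenvalues, a regime that \citet{takemura2005} connected with minimaxity.

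In Section~\ref{sec:general} we construct the prior and state the main result, Theorem~\ref{thm:main}. Section~\ref{sec:stein} specializes it to multiway Stein's loss and gives an orthogonally equivariant improvement, which uses a different average from that of \citet{gerard2014}. Section~\ref{sec:discussion} discusses what remains open. All proofs are given in the appendix.

\section{Equivariant estimation in the array normal model}
\label{sec:general}

\subsection{The model and its group}

Let $G$ be the group of $p\times p$ matrices
\[
g=\sigma\,\Psi_K\otimes\cdots\otimes\Psi_1,
\]
where $\sigma>0$ and each $\Psi_k$ is a $p_k\times p_k$ lower triangular matrix with positive diagonal and determinant one. The factors are determined by $g$, and we write $\Sigma_k=\Psi_k\Psi_k^T$. Arrange $n$ vectorized arrays as the columns of a $p\times n$ matrix $X$. The mean-zero array normal model is
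\[
X=gZ,\qquad g\in G,
\]
where $Z$ has independent standard normal entries. Each column of $X$ then has covariance $gg^T=\sigma^2\,\Sigma_K\otimes\cdots\otimes\Sigma_1$. If $\phi$ is the density of $Z$, the density of $X$ is $f(x|g)=|g|^{-n}\phi(g^{-1}x)$. All of these distributions have the same null sets as Lebesgue measure.

An estimator is a measurable map $\delta$ from the sample space to $G$. It is \emph{equivariant} if $\delta(ax)=a\delta(x)$ for all $a\in G$ and all $x$ in some $G$-invariant set of full measure. A measurable loss $L\geq0$ is \emph{invariant} if $L(ag,ab)=L(g,b)$ for all $a,g,b\in G$. Under such a loss, the risk $R(g,\delta)=\E[L(g,\delta(gZ))]$ of an equivariant estimator equals the constant $\E[L(I,\delta(Z))]$.

\begin{lemma}
\label{lem:exist}
An equivariant estimator exists if $n\geq\max_k p_k$. If the MLE is almost surely unique, then it is equivariant, whatever the value of $n$.
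\end{lemma}

\citet{draisma2013} study the corresponding existence question for graphical models.

\subsection{A right invariant measure}

Factor $\Psi_k=U_kD_k$, where $D_k$ is diagonal and $U_k$ is lower triangular with unit diagonal. Let the vector $u$ list the below-diagonal entries of $U_1,\ldots,U_K$. Let the vector $y$ list $\log\sigma$ and all of the log ratios $\log(D_{k[i,i]}/D_{k[i+1,i+1]})$. The map $g\mapsto(u,y)$ is a bijection from $G$ onto a Euclidean space, and the product $g''=gg'$ has coordinates
\begin{equation}
\label{eq:product}
U_k''=U_k\,(D_kU_k'D_k^{-1}),\qquad y''=y+y'.
\end{equation}

\begin{theorem}
\label{thm:haar}
The measure $\nu(dg)=du\,dy$ is right invariant, and each left translation multiplies it by a constant. With respect to Lebesgue measure on $\sigma$ and the entries $\Psi_{k[i,j]}$, $2\leq i\leq p_k$, $j\leq i$, it has density proportional to
\[
\frac1\sigma\prod_{k=1}^K\prod_{i=2}^{p_k}\Psi_{k[i,i]}^{\,i-2}.
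\]
\end{theorem}

Thus $\nu$ is the prior of \citet[Theorem 1]{gerard2014}. Let $m(x)=\int f(x|g)\,\nu(dg)$. Where $m(x)$ is finite, define the posterior and the posterior expected loss by
\[
\Pi(dg|x)=\frac{f(x|g)\,\nu(dg)}{m(x)},\qquad
\rho(b|x)=\int L(g,b)\,\Pi(dg|x).
\]
Because $f(ax|ag)=|a|^{-n}f(x|g)$ and left translation only rescales $\nu$, the set $\{m<\infty\}$ is $G$-invariant, and on it
\begin{equation}
\label{eq:equiv}
\int H(g)\,\Pi(dg|ax)=\int H(ag)\,\Pi(dg|x)
\end{equation}
for every measurable $H\geq0$. In particular $\rho(ab|ax)=\rho(b|x)$, so a unique minimizer of $\rho(\cdot|x)$ is automatically equivariant.

\subsection{Optimality of the generalized Bayes rule}

For $c>0$, let $\rho_c$ denote the posterior expectation of the truncated loss $\min(L,c)$.

\begin{theorem}
\label{thm:main}
Let $L$ be an invariant loss, and suppose that at least one equivariant estimator exists.
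\begin{enumerate}
\item[(i)] The posterior is proper for almost every $x$, and for every $x$ of rank $p$.
\item[(ii)] An equivariant estimator $\hat\delta$ that minimizes $\rho(\cdot|x)$ for almost every $x$ is a UMREE. If the minimizer is unique and $\hat\delta$ has finite risk, then $\hat\delta$ strictly dominates every equivariant estimator, including a unique MLE, that is not almost surely equal to it.
\item[(iii)] Such an estimator $\hat\delta$ is minimax among all estimators, provided that
\begin{equation}
\label{eq:trunc}
\lim_{c\to\infty}\inf_b\rho_c(b|x)=\inf_b\rho(b|x)\quad\text{for almost every }x.
\end{equation}
Condition \eqref{eq:trunc} holds if $L$ is bounded, or if $L(I,\cdot)$ is continuous with compact sublevel sets.
\end{enumerate}
\end{theorem}

The hypothesis costs no generality. It holds whenever the generalized Bayes rule is uniquely defined, and without it there is no UMREE. Part (ii) contains Corollary 1 of \citet{gerard2014}. By Lemma~\ref{lem:exist}, part (i) extends their Theorem 2 from $n>p$ to $n\geq\max_kp_k$. It also gives propriety whenever the MLE is almost surely unique. The dimensions and sample sizes for which this happens were determined by \citet{derksen2022}, and include cases with $n=1$.

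Condition \eqref{eq:trunc} is a truncation assumption of the kind used by \citet{kiefer1957}. It holds for Stein's loss and for all of its multiway versions below. Some such assumption is needed, as an example in the spirit of \citet{blackwell1954} shows. If $p=n=1$ and $L(\sigma,b)=\sigma/b$, every equivariant estimator has infinite risk, while the risk of $1+X^2$ is at most $\sqrt{\pi/2}$.

\section{Results for multiway Stein's loss}
\label{sec:stein}

\subsection{The UMREE and the MLE}

For $q\times q$ positive definite matrices, Stein's loss is $L_S(\Sigma,S)=\tr(S\Sigma^{-1})-\log|S\Sigma^{-1}|-q$. Write an estimate $b\in G$ as $bb^T=s^2S_K\otimes\cdots\otimes S_1$ with $|S_k|=1$. Given positive weights $w_k$ that sum to one, let
\begin{equation}
\label{eq:loss}
L_W(g,b)=\frac{s^2}{\sigma^2}\sum_{k=1}^K\frac{w_k}{p_k}\tr(S_k\Sigma_k^{-1})-\log\frac{s^2}{\sigma^2}-1
=\sum_{k=1}^K\frac{w_k}{p_k}L_S(\sigma^2\Sigma_k,s^2S_k).
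\end{equation}
Up to a constant factor, this is the weighted multiway Stein's loss of \citet{gerard2014}, and equal weights give their multiway Stein's loss. The second expression shows that $L_W$ is invariant. It also shows that a bound on $L_W(I,b)$ confines the eigenvalues of each $s^2S_k$ to a compact subset of $(0,\infty)$, so the sublevel sets are compact. The following result contains their Propositions 1 and 2.

\begin{proposition}
\label{prop:umree}
Suppose that $n\geq p$, or that some equivariant estimator has finite risk under $L_W$. Then $\mathcal E_k=(\E[(\sigma^2\Sigma_k)^{-1}|X])^{-1}$ is almost surely well defined, and the almost surely unique UMREE under $L_W$ is
\[
\hat\Sigma_k=\mathcal E_k/|\mathcal E_k|^{1/p_k},\qquad
\hat\sigma^2=\Big(\sum_{k=1}^Kw_k|\mathcal E_k|^{-1/p_k}\Big)^{-1}.
\]
It has finite risk and is minimax.
\end{proposition}

Gerard and Hoff compare this estimator with the MLE under the presumption that the two differ. The presumption can be proved. Let $\Gamma=\Gamma_K\otimes\cdots\otimes\Gamma_1$ with each $\Gamma_k$ orthogonal. Call an estimator \emph{orthogonally equivariant} if replacing $x$ by $\Gamma x$ always replaces $s^2S_k$ by $\Gamma_k(s^2S_k)\Gamma_k^T$.

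\begin{proposition}
\label{prop:mle}
In the setting of Proposition~\ref{prop:umree}, let $p>1$. Then no orthogonally equivariant estimator is almost surely equal to the UMREE. Consequently, the UMREE has strictly smaller risk than an almost surely unique MLE at every parameter value.
\end{proposition}

\subsection{An orthogonally equivariant improvement}

Following \citet{takemura1984} and \citet{gerard2014}, we rotate the data, apply the UMREE and rotate back. With $d\Gamma$ denoting the uniform distribution on the product of the orthogonal groups, let
\[
C_k(\Gamma,x)=\hat\sigma^2(\Gamma x)\,\Gamma_k^T\hat\Sigma_k(\Gamma x)\Gamma_k,\qquad
M_k(x)=\int C_k(\Gamma,x)\,d\Gamma.
\]

\begin{proposition}
\label{prop:orth}
In the setting of Proposition~\ref{prop:umree}, let $p>1$. The estimator
\[
\tilde\Sigma_k=M_k/|M_k|^{1/p_k},\qquad \tilde\sigma^2=\min_k|M_k|^{1/p_k}
\]
is orthogonally equivariant and has strictly smaller risk than the UMREE at every parameter value. In particular, it is minimax.
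\end{proposition}

For $K=1$ this is Takemura's estimator. It is not the estimator in Proposition 3 of \citet{gerard2014}, which averages matrices normalized to have trace one. The argument given there uses convexity of $D\mapsto\tr(D\Phi^{-1})/|D|^{1/p_k}$ on such matrices, and this can fail. For $D=\mathrm{diag}(t,1-t)$ and $\Phi^{-1}\propto\mathrm{diag}(1,\epsilon)$, the function is proportional to $\sqrt{t/(1-t)}+\epsilon\sqrt{(1-t)/t}$, whose second derivative at $t=1/8$ is negative for small $\epsilon$. We neither prove nor disprove dominance for the trace-normalized estimator.

\section{Discussion}
\label{sec:discussion}

This article has derived the propriety of the right Haar posterior, and the optimality and minimaxity of its Bayes rule, from the multiplication rule \eqref{eq:product} and the existence of one equivariant estimator. Apart from the assertion about every $x$ of rank $p$, the proof of Theorem~\ref{thm:main} uses only that $Z$ has a positive density. Since the posterior is that of \citet{gerard2014}, their Gibbs sampler can be used to approximate the estimators of Section~\ref{sec:stein}.

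We have not determined the smallest sample size at which an equivariant estimator exists. Also, we have verified finiteness of the minimax risk under $L_W$ only for $n\geq p$, although the posterior is proper for much smaller samples.

\appendix
\section{Proofs}

\subsection{Proof of Lemma \ref{lem:exist}}

\begin{proof}
Index the rows of $x$ by $(i_1,\ldots,i_K)$, and let $x_k$ be the $p_k\times n$ submatrix of the rows with $i_l=1$ for all $l\neq k$. The first row of a lower triangular matrix vanishes after its first entry, so $(gx)_k$ is a positive multiple of $\Psi_kx_k$. If $n\geq\max_kp_k$, then every $x_k$ has rank $p_k$ on an invariant set of full measure. On this set, let $T_k(x)$ be the lower triangular Cholesky factor of $x_kx_k^T$, rescaled to have determinant one. Then $T_k(gx)=\Psi_kT_k(x)$. Writing $T_0=T_K\otimes\cdots\otimes T_1$ and $\|\cdot\|$ for the Frobenius norm, the estimator $\|T_0(x)^{-1}x\|\,T_0(x)$ is equivariant.

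For the second claim, let $A$ be a Kronecker product of invertible $p_k\times p_k$ matrices. The map $\Sigma\mapsto A\Sigma A^T$ permutes the covariances in the model, and the likelihood of $A\Sigma A^T$ at $Ax$ is a constant multiple of that of $\Sigma$ at $x$. A unique MLE of the covariance therefore satisfies $\Sigma^*(Ax)=A\Sigma^*(x)A^T$. Taking $A\in G$ gives equivariance of its Cholesky factor. Taking $A=\Gamma$ shows that it is also orthogonally equivariant.
\end{proof}

\subsection{Proof of Theorem \ref{thm:haar}}

\begin{proof}
Fix $g'$ in \eqref{eq:product}. Then $y$ is translated, and for each $y$ the map $u\mapsto u''$ is affine with a unit triangular linear part. Hence $du\,dy$ is preserved. If instead $g$ is fixed, the map $(u',y')\mapsto(u'',y'')$ is affine and invertible, so it multiplies $du\,dy$ by a constant.

For the density, $y$ is an invertible linear function of $\log\sigma$ and the $\log\Psi_{k[i,i]}$, $i\geq2$. This contributes the factor $\sigma^{-1}\prod_k\prod_{i\geq2}\Psi_{k[i,i]}^{-1}$. The relations $U_{k[i,j]}=\Psi_{k[i,j]}/\Psi_{k[j,j]}$ contribute $\prod_k\prod_j\Psi_{k[j,j]}^{\,j-p_k}$, which equals $\prod_k\prod_j\Psi_{k[j,j]}^{\,j-1}$ because $|\Psi_k|=1$.
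\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}[Proof of (i) and (ii)]
Let $T$ be an equivariant estimator, and let $\kappa>0$ be a probability density with respect to $\nu$. Let $F\geq0$ be measurable and invariant, meaning that $F(ag,ax)=F(g,x)$. Substituting $x=gz$ for each $g$, and then integrating over $g$ by right invariance, we have
\begin{equation}
\label{eq:fubini}
\iint\kappa(T(x))\,F(g,x)f(x|g)\,dx\,\nu(dg)
=\iint\kappa(gT(z))\,F(I,z)\phi(z)\,dz\,\nu(dg)=\E[F(I,Z)].
\end{equation}
The choice $F=1$ gives $\int\kappa(T(x))m(x)\,dx=1$, so $m$ is finite almost everywhere. Now let $x$ have rank $p$, and take any $x'$ with $m(x')<\infty$. For small $\epsilon>0$ we have $\epsilon^2x'x'^T\preceq xx^T$, so that $f(x|g)\leq f(\epsilon x'|g)$ for all $g$. Since $\epsilon I\in G$, it follows that $m(x)\leq m(\epsilon x')<\infty$. This proves (i).

By \eqref{eq:equiv}, the posterior mean $\bar F(x)=\int F(g,x)\,\Pi(dg|x)$ is also invariant. The left side of \eqref{eq:fubini} equals $\int\kappa(T(x))m(x)\bar F(x)\,dx$ both for $F$ and for $\bar F$. The right sides therefore agree:
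\begin{equation}
\label{eq:identity}
\E[F(I,Z)]=\E[\bar F(Z)].
\end{equation}
For an equivariant $\delta$, the choice $F(g,x)=L(g,\delta(x))$ gives
\begin{equation}
\label{eq:risk}
R(g,\delta)=\E[\rho(\delta(Z)|Z)]\quad\text{for all }g.
\end{equation}
Since $\hat\delta$ minimizes the integrand almost surely, both claims in (ii) follow.
\end{proof}

\begin{proof}[Proof of (iii)]
For $t=1,2,\ldots$, let $B_t\subset G$ be the rectangle on which each entry of $u$ lies in $(0,1)$ and each entry of $y$ lies in $(t,2t)$. Independently of $Z$, draw the entries of $u$ uniformly from $(0,1)$ and those of $\xi$ uniformly from $(1,2)$, all independently. The element $g_t$ with coordinates $(u,t\xi)$ is distributed according to the normalized restriction of $\nu$ to $B_t$. We claim that
\begin{equation}
\label{eq:box}
\text{for each }h\in G,\qquad g_th\in B_t\ \text{ for all large }t.
\end{equation}
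To see this, apply \eqref{eq:product} with $g=g_t$ and $g'=h$. Conjugation by $D_k$ multiplies each below-diagonal entry of $U_k'$ by $D_{k[i,i]}/D_{k[j,j]}\leq e^{-t}$. Hence $u''\to u$ and $y''/t\to\xi$, and both limits lie in their open cubes.

Let $\delta$ be any estimator, and put $X_t=g_tZ$ and $b_t=g_t^{-1}\delta(X_t)$. By Bayes' rule, the distribution of $g_t$ given $X_t$ is $\Pi(\cdot|X_t)$ restricted to $B_t$ and divided by $\Pi(B_t|X_t)\leq1$. Dropping this divisor and then using \eqref{eq:equiv},
\[
\sup_gR(g,\delta)\ \geq\ \E[L(g_t,\delta(X_t))]
\ \geq\ \E\int_{B_t}L(h,\delta(X_t))\,\Pi(dh|X_t)
\ =\ \E\int_{\{h:\,g_th\in B_t\}}L(h,b_t)\,\Pi(dh|Z).
\]
For every $c>0$, the last integral is at least
\[
\inf_b\rho_c(b|Z)-c\,\Pi(\{h:g_th\notin B_t\}|Z),
\]
and the second term tends to zero by \eqref{eq:box} and bounded convergence. By \eqref{eq:trunc}, the lower limit of the integral is thus at least $\inf_b\rho(b|Z)=\rho(\hat\delta(Z)|Z)$. Fatou's lemma and \eqref{eq:risk} show that $\sup_gR(g,\delta)$ is at least the constant risk of $\hat\delta$. The same argument applies if $\delta$ is randomized.

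It remains to check \eqref{eq:trunc}. Its left side never exceeds its right side, and equality is immediate for bounded $L$. In the other case, choose $b_c$ with $\rho_c(b_c|x)\leq\inf_b\rho_c(b|x)+1/c$ for $c=1,2,\ldots$. Along a subsequence, $b_c$ either converges to some $b\in G$ or leaves every compact set. For each $g$, the value $\min(L(I,g^{-1}b_c),c)$ then tends to $L(g,b)$ or to $\infty$, respectively. Fatou's lemma gives the reverse inequality.
\end{proof}

\subsection{Proof of Proposition \ref{prop:umree}}

\begin{proof}
Under either hypothesis Theorem~\ref{thm:main} applies. We first find an estimator $b$, not necessarily equivariant, with $\E[\rho(b(Z)|Z)]<\infty$. Under the second hypothesis, \eqref{eq:risk} supplies one. If $n\geq p$, take $b(x)=\lambda^{1/2}I$, where $\lambda$ is the smallest eigenvalue of $xx^T$. Since $\tr(\Sigma_l^{-1})\geq p_l$ for each $l$, and $\lambda I\preceq xx^T$,
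\[
p\,L_W(g,b(x))\leq L_S(gg^T,\lambda I)\leq L_S(gg^T,xx^T)+\log|xx^T/\lambda|.
\]
The first term on the right is invariant, so by \eqref{eq:identity} its posterior mean has expectation $\E[L_S(I,ZZ^T)]$. This expectation and that of the second term are finite, because $|ZZ^T|$ is a product of chi-squared variables and $|ZZ^T|/\|Z\|^{2(p-1)}\leq\lambda\leq\|Z\|^2$.

Hence $\rho(\cdot|x)$ has a finite value for almost every $x$. The inequality $\tau-\log\tau\geq\tau/2$ gives $L_S(\Sigma,S)\geq\tr(S\Sigma^{-1})/2-q$. So by \eqref{eq:loss}, each $(\sigma^2\Sigma_k)^{-1}$ has a finite posterior mean at such $x$, and then so does $\log\sigma$. Therefore
\[
\rho(b|x)=s^2\sum_{k=1}^K\frac{w_k}{p_k}\tr(S_k\mathcal E_k^{-1})-\log s^2+\text{constant}.
\]
By the arithmetic--geometric mean inequality, $\tr(S_k\mathcal E_k^{-1})/p_k\geq|\mathcal E_k|^{-1/p_k}$, with equality exactly when $S_k=\hat\Sigma_k$. Minimizing next over $s^2$ gives $\hat\sigma^2$. This minimizer is unique, hence equivariant, and by \eqref{eq:risk} its risk is at most $\E[\rho(b(Z)|Z)]<\infty$. The remaining claims are parts (ii) and (iii) of Theorem~\ref{thm:main}.
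\end{proof}

\subsection{Proof of Proposition \ref{prop:mle}}

\begin{proof}
Fix $k$ with $p_k\geq2$, and let $V(x)$ be the lower triangular Cholesky factor of $\hat\sigma^2\hat\Sigma_k$. The squared length of the $j$th column of $(\sigma\Psi_k)^{-1}V(x)$ is an invariant function of $(g,x)$. Its posterior mean $(V^T\mathcal E_k^{-1}V)_{[j,j]}$ does not depend on $j$, because $VV^T$ is a multiple of $\mathcal E_k$. By \eqref{eq:identity}, every column of $V(Z)$ has expected squared length $\E\|V(Z)\|^2/p_k$. This is finite because the risk is finite.

Suppose that the UMREE agreed almost surely with an orthogonally equivariant estimator. Then $\E[V(Z)V(Z)^T]$ would be a multiple of the identity, so every row of $V(Z)$ would have this same expected squared length. The first row contains only $V_{[1,1]}$, and comparing it with the first column forces $V_{[2,1]}=0$ almost everywhere. Now let $a\in G$ have $k$th factor $I+e_2e_1^T$ and all other factors trivial. Equivariance gives $V_{[2,1]}(ax)=V_{[2,1]}(x)+V_{[1,1]}(x)>0$ almost everywhere, a contradiction.

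By the proof of Lemma~\ref{lem:exist}, a unique MLE is both equivariant and orthogonally equivariant. It therefore differs from the UMREE, and Theorem~\ref{thm:main}(ii) applies.
\end{proof}

\subsection{Proof of Proposition \ref{prop:orth}}

\begin{proof}
Let $\delta_\Gamma$ be the estimator with $s^2S_k=C_k(\Gamma,x)$, and let $\tilde\delta$ be the proposed estimator. The model and the loss \eqref{eq:loss} are unchanged by rotation, so $\delta_\Gamma$ has the same finite constant risk as the UMREE. As in the proof of Proposition~\ref{prop:umree}, it follows that $M_k(x)$ and $\ell(x)=\int\log\hat\sigma^2(\Gamma x)\,d\Gamma$ are finite almost everywhere. Invariance of $d\Gamma$ gives $M_k(\Gamma x)=\Gamma_kM_k(x)\Gamma_k^T$, so $\tilde\delta$ is orthogonally equivariant.

Concavity of the log determinant gives $\log|M_k|\geq p_k\ell$ for each $k$, and hence $\log\tilde\sigma^2\geq\ell$. Also $\tilde\sigma^2\tilde\Sigma_k\preceq M_k$ by construction. Thus every term on the right of
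\[
\int L_W(g,\delta_\Gamma)\,d\Gamma-L_W(g,\tilde\delta)
=\sum_{k=1}^K\frac{w_k}{p_k}\tr\big[(M_k-\tilde\sigma^2\tilde\Sigma_k)(\sigma^2\Sigma_k)^{-1}\big]+(\log\tilde\sigma^2-\ell)
\]
is nonnegative. Taking expectations shows that the risk of $\tilde\delta$ is at most that of the UMREE.

If the risks were equal at some $g$, every term would vanish for almost every $x$. Then $M_k=\tilde\sigma^2\tilde\Sigma_k$ and $\log|M_k|=p_k\ell$, and strict concavity would give $C_k(\Gamma,x)=M_k(x)$ for almost every $(\Gamma,x)$ and all $k$. For some fixed $\Gamma$ we would then have $\delta_\Gamma=\tilde\delta$ almost everywhere. Undoing the rotation, the UMREE would equal $\tilde\delta$ almost everywhere, contrary to Proposition~\ref{prop:mle}.
\end{proof}

\begin{thebibliography}{20}

\bibitem[Akdemir and Gupta(2011)]{akdemir2011}
D.~Akdemir and A.~K. Gupta.
Array variate random variables with multiway Kronecker delta covariance matrix structure.
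\emph{Journal of Algebraic Statistics}, 2(1), 2011.

\bibitem[Blackwell and Girshick(1954)]{blackwell1954}
D.~Blackwell and M.~A. Girshick.
\emph{Theory of Games and Statistical Decisions}. Wiley, 1954.

\bibitem[Bondar and Milnes(1981)]{bondar1981}
J.~V. Bondar and P.~Milnes.
Amenability: A survey for statistical applications of Hunt--Stein and related conditions on groups.
\emph{Zeitschrift f\"ur Wahrscheinlichkeitstheorie und verwandte Gebiete}, 57:103--128, 1981.

\bibitem[Derksen et~al.(2022)]{derksen2022}
H.~Derksen, V.~Makam, and M.~Walter.
Maximum likelihood estimation for tensor normal models via castling transforms.
\emph{Forum of Mathematics, Sigma}, 10:e50, 2022.

\bibitem[Draisma et~al.(2013)]{draisma2013}
J.~Draisma, S.~Kuhnt, and P.~Zwiernik.
Groups acting on Gaussian graphical models.
\emph{The Annals of Statistics}, 41:1944--1969, 2013.

\bibitem[Eaton(1989)]{eaton1989}
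M.~L. Eaton.
\emph{Group Invariance Applications in Statistics}. Institute of Mathematical Statistics, 1989.

\bibitem[Eaton and Sudderth(1999)]{eaton1999}
M.~L. Eaton and W.~D. Sudderth.
Consistency and strong inconsistency of group-invariant predictive inferences.
\emph{Bernoulli}, 5:833--854, 1999.

\bibitem[Gerard and Hoff(2014)]{gerard2014}
D.~Gerard and P.~Hoff.
Equivariant minimax dominators of the MLE in the array normal model.
arXiv:1408.0424, 2014. Numbered results are cited from this version.

\bibitem[Girshick and Savage(1951)]{girshick1951}
M.~A. Girshick and L.~J. Savage.
Bayes and minimax estimates for quadratic loss functions.
In \emph{Proceedings of the Second Berkeley Symposium}, pages 53--73, 1951.

\bibitem[Hoff(2011)]{hoff2011}
P.~D. Hoff.
Separable covariance arrays via the Tucker product, with applications to multivariate relational data.
\emph{Bayesian Analysis}, 6:179--196, 2011.

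\bibitem[Hora and Buehler(1966)]{hora1966}
R.~B. Hora and R.~J. Buehler.
Fiducial theory and invariant estimation.
\emph{The Annals of Mathematical Statistics}, 37:643--656, 1966.

\bibitem[James and Stein(1961)]{james1961}
W.~James and C.~Stein.
Estimation with quadratic loss.
In \emph{Proceedings of the Fourth Berkeley Symposium}, volume~1, pages 361--379, 1961.

\bibitem[Kiefer(1957)]{kiefer1957}
J.~Kiefer.
Invariance, minimax sequential estimation, and continuous time processes.
\emph{The Annals of Mathematical Statistics}, 28:573--601, 1957.

\bibitem[Maruyama and Strawderman(2018)]{maruyama2018}
Y.~Maruyama and W.~E. Strawderman.
A Gaussian sequence approach for proving minimaxity: A review.
arXiv:1810.02088, 2018.

\bibitem[Stone(1970)]{stone1970}
M.~Stone.
Necessary and sufficient condition for convergence in probability to invariant posterior distributions.
\emph{The Annals of Mathematical Statistics}, 41:1349--1353, 1970.

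\bibitem[Takemura(1984)]{takemura1984}
A.~Takemura.
An orthogonally invariant minimax estimator of the covariance matrix of a multivariate normal population.
\emph{Tsukuba Journal of Mathematics}, 8:367--376, 1984.

\bibitem[Takemura and Sheena(2005)]{takemura2005}
A.~Takemura and Y.~Sheena.
Distribution of eigenvalues and eigenvectors of Wishart matrix when the population eigenvalues are infinitely dispersed and its application to minimax estimation of covariance matrix.
\emph{Journal of Multivariate Analysis}, 94:271--299, 2005.

\bibitem[Tsukuma and Kubokawa(2015)]{tsukuma2015}
H.~Tsukuma and T.~Kubokawa.
Minimaxity in estimation of restricted and non-restricted scale parameter matrices.
\emph{Annals of the Institute of Statistical Mathematics}, 67:261--285, 2015.

\bibitem[Wijsman(1990)]{wijsman1990}
R.~A. Wijsman.
\emph{Invariant Measures on Groups and Their Use in Statistics}. Institute of Mathematical Statistics, 1990.

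\bibitem[Zidek(1969)]{zidek1969}
J.~V. Zidek.
A representation of Bayes invariant procedures in terms of Haar measure.
\emph{Annals of the Institute of Statistical Mathematics}, 21:291--308, 1969.

\end{thebibliography}

\end{document}
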